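# A short proof of the limit theorems for excited random walk in a Markovian environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travers proved that the recurrence criterion, the ballisticity criterion and the five limit laws for excited random walk on $\mathbb Z$ extend from i.i.d. to uniformly ergodic Markovian cookie environments. We give a short, self-contained proof of all these statements, including the boundary cases. The main step is an exact tail estimate for additive functionals of a near-critical Markov chain. We obtain it by applying Taylor's formula to one explicit test function, without any diffusion approximation.

## 1. Introduction

### The model and the theorem

Let $K$ be an irreducible transition matrix on a countable set $\mathcal S$, with stationary distribution $\pi$ and reversal $\tilde K(r,s)=\pi(s)K(s,r)/\pi(r)$. Assume that both matrices are *uniformly ergodic*: $\sup_r\|K^n(r,\cdot)-\pi\|_{TV}\to0$, and likewise for $\tilde K$. The convergence is then exponentially fast.

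Fix $M\ge1$. Under $P_\pi$, let $(S_k)_{k\in\mathbb Z}$ be the stationary chain with matrix $K$. Given $S$, the cookie stacks $\omega(k,\cdot)$ are independent, and the law of $\omega(k,\cdot)$ depends only on $S_k$. We assume
$$\omega(k,i)\in(0,1)\ \text{ for all } i,\qquad \omega(k,i)=\tfrac12\ \text{ for } i>M.$$
Given $S$ and $\omega$, toss independent coins $\xi_{k,i}\in\{\pm1\}$, equal to $+1$ with probability $\omega(k,i)$. The walk $X$ starts at $0$ and makes the step $\xi_{k,i}$ on its $i$-th visit to $k$.

For an arbitrary distribution $\phi$ on $\mathcal S$, put $P=\sum_s\phi(s)P_\pi(\,\cdot\mid S_0=s)$. Define
$$d(s)=E_\pi\Big[\sum_{i\le M}(2\omega(0,i)-1)\,\Big|\,S_0=s\Big],\qquad \delta=\sum_s\pi(s)d(s).$$

Assumptions (A) and (B) of Travers [14] are the cases in which the stack is a function of $S_k$. The case $|\mathcal S|=1$ is the bounded elliptic i.i.d. model. The walk $-X$ satisfies the same assumptions, with $-\delta$ in place of $\delta$.

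Let $Z_{\alpha,b}$ denote the stable variable with
$$\log Ee^{itZ_{\alpha,b}}=\begin{cases}-b|t|^\alpha\big(1-i\tan(\tfrac{\pi\alpha}2)\operatorname{sgn}t\big),&\alpha\ne1,\\[2pt] -b|t|\big(1+\tfrac{2i}{\pi}\log|t|\operatorname{sgn}t\big),&\alpha=1.\end{cases}$$

**Theorem 1** (Theorems 1.11–1.13 of [14]). *The following hold under $P$.*

**(a)** *Almost surely, $X$ returns to $0$ infinitely often if $|\delta|\le1$, tends to $+\infty$ if $\delta>1$, and tends to $-\infty$ if $\delta<-1$.*

**(b)** *Almost surely $X_n/n\to v$ for a constant $v$. Moreover $v=0$ if $|\delta|\le2$, $v>0$ if $\delta>2$, and $v<0$ if $\delta<-2$.*

**(c)** *If $\delta>1$, then for some $b>0$:*

1. *For $1<\delta<2$: $\ X_n/n^{\delta/2}\Rightarrow (Z_{\delta/2,b})^{-\delta/2}$.*
2. *For $\delta=2$: $\ (X_n-\gamma_n)/(a^2n/\log^2n)\Rightarrow-Z_{1,b}$, for some $a>0$ and $\gamma_n\sim an/\log n$.*
3. *For $2<\delta<4$: $\ (X_n-vn)/n^{2/\delta}\Rightarrow-Z_{\delta/2,b}$.*
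4. *For $\delta=4$: $\ (X_n-vn)/\sqrt{n\log n}\Rightarrow Z_{2,b}$.*
5. *For $\delta>4$: $\ (X_n-vn)/\sqrt n\Rightarrow Z_{2,b}$.*

### Previous work

For i.i.d. stacks, these results are due to Zerner [15], Basdevant and Singh [2], Kosygina and Zerner [12], and Kosygina and Mountford [10]. The limit laws are proved by the scheme of Kesten, Kozlov and Spitzer [9], in which the left steps of the walk form a branching-like process. The hard part is to find the exact tails of the duration and the total progeny of one excursion of that process.

Basdevant and Singh did this by generating functions, for deterministic positive cookies and $1<\delta\le2$. The general method is that of [10], developed further in [11]. It combines convergence to a squared Bessel process, overshoot estimates and a multiscale analysis of exit probabilities. For general processes with asymptotically zero drift, Hryniv, Menshikov and Wade [8] obtain such tails up to logarithmic factors, which does not suffice for (c).

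For Markovian environments, the only proof I know is the 60-page one in [14]. It samples two branching processes at the returns of the environment to a fixed state and proves concentration and overshoot bounds for the sampled chains. It then invokes the argument of [10] and transfers the tails back to the unsampled process. It also uses the zero–one law of [1] and a general law of large numbers.

### What is new

The contribution is the proof, which has three ingredients.

- **A direct tail estimate (Section 2).** One test function and one stopping time give both exact tails, for every $\delta>0$. This replaces the method of [10], so it also simplifies the i.i.d. case.
- **A bounded corrector (Section 3).** Adding a bounded function of the environment to the population makes its drift constant. No sampling or transfer is needed.
- **One branching process for everything (Sections 4 and 5).** The backward process alone gives recurrence, the zero–one law, the speed and the regeneration structure.

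No result about excited random walks, branching processes or diffusions is assumed. We use only textbook facts: the theory of countable Markov chains, Birkhoff's theorem, and moment bounds and limit theorems for i.i.d. sums.

Several devices are borrowed. Power Lyapunov functions go back to Lamperti. The function $H$ below is built as in Denisov–Wachtel [5] and Denisov–Korshunov–Wachtel [4]. The test function is suggested by the diffusion identified in [10], and is used in the manner of Lindeberg's replacement method. The upper bound is a good-$\lambda$ argument in the sense of Burkholder and Gundy [3]. Correctors are standard for Markov-modulated chains; see Lo and Wade [13]. The monotone limit in Section 4 is Loynes's construction from queueing theory. The link between regenerations and branching excursions appears in [12] for i.i.d. stacks.

## 2. The tail estimate

Let $(W_k)$ be a Markov chain on a countable set $\mathcal X\cup\{\partial\}$, where $\partial$ is absorbing, and let $\sigma$ be the hitting time of $\partial$. Let $y:\mathcal X\to[1,\infty)$ be a function, and put $y(\partial)=0$. Write
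$$Y_k=y(W_k),\qquad \Delta=Y_1-Y_0,$$
and abbreviate $y=y(x)$ for the starting point $x\in\mathcal X$. All constants and $O(\cdot)$ bounds are uniform in $x$. Assume, for some $\delta>0$:

**(H1)** $E_x\Delta=1-\delta+O(y^{-1/2})$, $\ E_x\Delta^2=2y+O(y^{1/2})$, and $E_x|\Delta|^q=O(y^{q/2})$ for each $q\ge2$.

**(H2)** For each $N$ there is an $\ell$ such that $\inf_{y(x)\le N}P_x(\sigma\le\ell)>0$.

**Theorem 2.** *Under (H1) and (H2), $\sigma<\infty$ almost surely, and there is a function $H:\mathcal X\to[0,\infty)$, with $H(x)\sim y^\delta$ as $y\to\infty$, having the following property. Let $p>0$, and let $w:\mathcal X\to[0,\infty)$ satisfy $w(x)=y^{p-1}+O(y^{p-3/2})$. Put*
$$A=\sum_{k<\sigma}w(W_k),\qquad \alpha=\frac\delta p,\qquad c_p=\frac{p^{-2\alpha}}{\Gamma(1+\alpha)}.$$
*Then $t^\alpha P_x(A>t)\to c_pH(x)$ as $t\to\infty$, for every $x\in\mathcal X$.*

**Proof.** Let $\mathcal Lf(z)=zf''(z)+(1-\delta)f'(z)$ and $I=[\frac12,\frac32]$.

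**Step 1: Taylor's formula.** Suppose that $|f(z)|\le B(1+z)^\delta$ on $[0,\infty)$, and that $f$ is $C^3$ on $I$ with $|f'|,|f''|,|f'''|\le B$ there. For all $\theta\ge-1$,
$$\big|f(1+\theta)-f(1)-f'(1)\theta-\tfrac12f''(1)\theta^2\big|\le CB\big(|\theta|^3+|\theta|^{3+\delta}\big).$$
For $|\theta|\le\frac12$ this is Taylor's formula. For $|\theta|>\frac12$ each term on the left satisfies the bound separately. Taking $\theta=\Delta/y$ and using (H1) gives
$$E_xf(Y_1/y)-f(1)=y^{-1}\mathcal Lf(1)+O(By^{-3/2}).\tag{1}$$
In particular, for fixed $0<a\le\delta$,
$$E_xY_1^a-y^a=a(a-\delta)y^{a-1}+O(y^{a-3/2}).\tag{2}$$

**Step 2: two crude bounds.** Let $0<a<\delta$. By (2), there are $c,C,N>0$ such that
$$E_xY_1^a\le y^a-cy^{a-1}+C\mathbf 1\{y\le N\}.$$
By (H2), there are $\ell$ and $c'>0$ such that
$$c'P_x(k<\sigma,\ Y_k\le N)\le P_x(k<\sigma\le k+\ell).$$
Summing over $k$ shows that the expected number of $k<\sigma$ with $Y_k\le N$ is at most $\ell/c'$. Hence every bounded stopping time $\rho\le\sigma$ satisfies
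$$E_xY_\rho^a+cE_x\sum_{k<\rho}Y_k^{a-1}\le y^a+C\ell/c'.$$
Put $Y^*=\sup_kY_k$. Apply this with $\rho=n\wedge\sigma$ and with $\rho=n\wedge\sigma\wedge\inf\{k:Y_k>\lambda y\}$, and let $n\to\infty$. Since $y\geq 1$, we get
$$E_x\sum_{k<\sigma}Y_k^{a-1}\le Cy^a,\qquad P_x(Y^*>\lambda y)\le C\lambda^{-a}.\tag{3}$$

If $a<\min(\delta,p)$, then $A\le C(Y^*)^{p-a}\sum_{k<\sigma}Y_k^{a-1}$. So (3) implies
$$\lim_{N\to\infty}\ \sup_xP_x(A>Ny^p)=0.\tag{4}$$
In particular $A<\infty$ almost surely. The case $p=1$, $w=1$ gives $\sigma<\infty$.

Taking instead $a=\max(\delta-\frac12,\frac\delta2)$ in (3) gives
$$E_x\sum_{k<\sigma}Y_k^{\delta-3/2}\le Cy^a,\qquad\text{where } a<\delta.\tag{5}$$
Define
$$R(x)=E_xY_1^\delta-y^\delta,\qquad H(x)=y^\delta+E_x\sum_{k<\sigma}R(W_k).$$
By (2), $R(x)=O(y^{\delta-3/2})$. By (5), $H$ is therefore finite and $H(x)\sim y^\delta$.

**Step 3: the test function.** Let $G(r)=\Gamma(\alpha)^{-1}\int_0^rs^{\alpha-1}e^{-s}\,ds$. For $z\ge0$ put
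$$h(z,u)=G\Big(\frac{z^p}{p^2u}\Big)\ \text{ if }u>0,\qquad h(z,u)=1\ \text{ if }u\le0.$$
(This is the tail of the analogue of $A$ for the diffusion generated by $\mathcal L$, but we do not use that fact.) Clearly $0\le h\le1$ and $h(\lambda z,\lambda^pu)=h(z,u)$ for $\lambda>0$. Also
$$u^\alpha h(z,u)\le c_pz^\delta\ \text{ for }u>0,\qquad \lim_{u\to\infty}u^\alpha h(z,u)=c_pz^\delta.\tag{6}$$
For $z,u>0$, writing $r=z^p/(p^2u)$,
$$\partial_zh=\frac{p\,r^\alpha e^{-r}}{z\,\Gamma(\alpha)},\qquad \partial_uh=-\frac{r^\alpha e^{-r}}{u\,\Gamma(\alpha)},\qquad z\,\partial_z^2h=(\delta-1-pr)\,\partial_zh.$$
So every partial derivative of $h$ of positive order is $u^{-\alpha}e^{-r}$ times a polynomial in $1/u$ with coefficients smooth in $z>0$. These derivatives vanish as $u\downarrow0$, locally uniformly in $z>0$. Thus $h$ is smooth on $(0,\infty)\times\mathbb R$, and the formulas above give
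$$\mathcal Lh=z^{p-1}\partial_uh.$$

Put $B(u)=(1+u^+)^{-\alpha}$. On $I\times\mathbb R$, each partial derivative of $h$ is $O(B(u))$. By (6) and $h\le1$, we also have $h(z,u)\le CB(u)(1+z)^\delta$ for all $z\ge0$. So (1) applies to $h(\cdot,u)$ with $B=CB(u)$.

Define the one-step error
$$R(x,u)=E_xh\big(Y_1,u-w(x)\big)-h(y,u).$$
We claim that
$$|u^\alpha R(x,u)|\le Cy^{\delta-3/2}\ \text{ for }u>0,\qquad \lim_{u\to\infty}u^\alpha R(x,u)=c_pR(x).\tag{7}$$
The limit follows from (6) by dominated convergence. For the bound, put $s=u/y^p$ and $s'=(u-w(x))/y^p$, so that $0\le s-s'=y^{-1}+O(y^{-3/2})$. By (1), and by Taylor's formula in the second variable,
$$\begin{aligned}E_xh(Y_1/y,s')-h(1,s')&=y^{-1}\mathcal Lh(1,s')+O\big(B(s')y^{-3/2}\big),\\ h(1,s)-h(1,s')&=y^{-1}\partial_uh(1,s')+O\big(B(s')y^{-3/2}\big).\end{aligned}$$
The main terms are equal, and by scaling the difference of the left sides is $R(x,u)$. Since $s\le s'+C$, we have $B(s')\le Cs^{-\alpha}=Cy^\delta u^{-\alpha}$. This proves (7).

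**Step 4: summing the errors.** Fix $x$ and $\varepsilon>0$. For $t>0$ and $k\le\sigma$ put
$$A_k=\sum_{i<k}w(W_i),\qquad u_k=(1+\varepsilon)t-A_k,\qquad \rho=\sigma\wedge\inf\{k:A_k>t\}.$$
For $k<\rho$ we have $u_k\ge\varepsilon t$, so (7) gives
$$t^\alpha|R(W_k,u_k)|\le C\varepsilon^{-\alpha}Y_k^{\delta-3/2}.$$
The right side does not depend on $t$, and its sum over $k<\sigma$ is integrable by (5). Telescoping up to $\rho\wedge n$ and letting $n\to\infty$ therefore gives
$$m(t):=E_xh(Y_\rho,u_\rho)=h\big(y,(1+\varepsilon)t\big)+E_x\sum_{k<\rho}R(W_k,u_k).$$
As $t\to\infty$, almost surely $\rho=\sigma$ eventually and $u_k/t\to1+\varepsilon$. By (6), (7) and dominated convergence,
$$t^\alpha m(t)\to(1+\varepsilon)^{-\alpha}c_pH(x).\tag{8}$$
In particular $H\ge0$.

On $\{A\le t\}$ we have $Y_\rho=0$ and $u_\rho>0$, so $h(Y_\rho,u_\rho)=0$. Hence $m(t)\le P_x(A>t)$. Write $Q(t)=t^\alpha P_x(A>t)$. Since $\varepsilon$ is arbitrary, (8) gives
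$$\liminf_{t\to\infty}Q(t)\ge c_pH(x).$$

**Step 5: the upper bound.** Fix $\eta>0$ so small that $\lambda=1+2\eta$ satisfies $\eta\lambda^\alpha<1$. By (4), choose $N$ such that $P_{x'}(A>Ny(x')^p)\le\eta$ for all $x'$. This also holds for $x'=\partial$, where $A=0$. Then choose $\varepsilon\in(0,\eta]$ such that $G\big(\eta/(p^2N\varepsilon)\big)\ge1-\eta$.

The event $\{A>t\}=\{A_\rho>t\}$ is determined by the history $\mathcal F_\rho$ up to time $\rho$. We claim that on this event
$$P_x(A>\lambda t\mid\mathcal F_\rho)\le\eta+h(Y_\rho,u_\rho).$$
If $u_\rho\le0$, then $h(Y_\rho,u_\rho)=1$ and there is nothing to prove. Otherwise $0<u_\rho<\varepsilon t$, and $A>\lambda t$ requires $A-A_\rho>\eta t$. There are two cases.

- If $NY_\rho^p\le\eta t$, this has conditional probability at most $\eta$, by the strong Markov property.
- If $NY_\rho^p>\eta t$, then $h(Y_\rho,u_\rho)\ge1-\eta$, by the choice of $\varepsilon$.

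This proves the claim. Taking expectations,
$$Q(\lambda t)\le\eta\lambda^\alpha Q(t)+\lambda^\alpha t^\alpha m(t).$$
The last term is bounded on $(0,\infty)$, by (8) and $m\le1$. Since $Q\le1$ on $(0,1]$ and $\eta\lambda^\alpha<1$, iteration shows that $Q$ is bounded. We may therefore take upper limits and obtain
$$(1-\eta\lambda^\alpha)\limsup_{t\to\infty}Q(t)\le\lambda^\alpha c_pH(x).$$
Letting $\eta\to0$ completes the proof. ∎

## 3. The backward chain

Almost surely, the coin sequence at each site contains infinitely many coins of each sign. For $j\ge0$, let $F_k(j)$ be the number of $-1$'s before the $(j+1)$-th $+1$ in $(\xi_{k,i})_{i\ge1}$. The map $F_k$ is nondecreasing. A *map of type $s$* is a random map with the law of $F_k$ given $S_k=s$.

The *backward chain* $(V_k,\tilde S_k)_{k\ge0}$ on $\mathcal X=\mathbb N_0\times\mathcal S$ moves as follows. From $(j,r)$, choose $r'\sim\tilde K(r,\cdot)$, take a fresh map $F$ of type $r'$, and move to $(F(j),r')$.

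Since all cookies lie in $(0,1)$, the step $(j,r)\to(j',r')$ has positive probability whenever $\tilde K(r,r')>0$. So the chain is irreducible and aperiodic. Fix $s_0\in\mathcal S$ and put
$$o=(0,s_0),\qquad \sigma=\inf\{k\ge1:(V_k,\tilde S_k)=o\},\qquad \tau=\sum_{k<\sigma}(1+2V_k).$$

**Proposition 3.** *If $\delta>0$, there are $C_1,C_2\in(0,\infty)$ such that*
$$P_o(\sigma>t)\sim C_1t^{-\delta},\qquad P_o(\tau>t)\sim C_2t^{-\delta/2}.$$

**Proof.** Since $|d|\le M$ and $\tilde K$ is uniformly ergodic, the series
$$g=\sum_{n\ge1}(\delta-\tilde K^nd)$$
defines a bounded function on $\mathcal S$. It satisfies $\tilde Kg-g=\tilde Kd-\delta$. Put
$$y(j,r)=j+g(r)+\|g\|_\infty+1.$$
Let $W$ be the backward chain with every transition into $o$ redirected to $\partial$. We check the hypotheses of Theorem 2.

*(H1).* Start from $(j,r)$ with $j\ge M$, and at first ignore the redirection. Let $J$ be the number of $+1$'s among the first $M$ coins defining $F$. The later coins are fair, so
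$$F(j)=M-J+\sum_{i=1}^{j+1-J}\zeta_i.$$
Here the $\zeta_i$ are i.i.d. geometric with mean $1$ and variance $2$, independent of $(J,r')$. Therefore
$$\Delta=\big[1-(2J-M)+g(r')-g(r)\big]+\sum_{i=1}^{j+1-J}(\zeta_i-1).$$
The bracket is bounded, and its mean is
$$1-\tilde Kd(r)+\tilde Kg(r)-g(r)=1-\delta.$$
Given $(J,r')$, the sum has mean $0$ and variance $2y+O(1)$. Its $q$-th absolute moment is $O(y^{q/2})$, by the Marcinkiewicz–Zygmund inequality. This gives all three estimates in (H1).

The redirection matters only on $\{F(j)=0\}$. This event has probability at most $2^{M-j}$, and on it $|\Delta|\le Cy$ with or without redirection. So (H1) persists. For $j<M$, (H1) holds because $y$ is bounded and $F(j)\le F(M)$.

*(H2).* Choose $\ell\ge1$ with $\tilde K^\ell(r,s_0)\ge\pi(s_0)/2$ for all $r$. The formula for $F$ and monotonicity give $EF(j)\le j+2M+1$ for all $j$. By Markov's inequality, for each $N$ there is then an integer $N'$ such that $P_x(V_{\ell-1}>N')\le\pi(s_0)/4$ whenever $y(x)\le N$. For such $x$,
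$$P_x(V_{\ell-1}\le N',\ \tilde S_\ell=s_0)\ge\pi(s_0)/4.$$
Given this event, step $\ell$ uses a fresh map $F$ of type $s_0$. With a fixed positive probability $F(N')=0$, and then $\sigma\le\ell$.

Now apply Theorem 2 with $(p,w)=(1,1)$ and with $(p,w)=(2,j+\frac12)$. The corresponding functionals are $\sigma$ and $\tau/2$. It remains only to show that $H(o)>0$.

From $o$ the chain can jump to a state $x\ne o$ with $y(x)$ so large that $H(x)>0$. Since
$$P_o(\sigma>t)\ge P_o(W_1=x)\,P_x(\sigma>t),$$
we get $H(o)>0$. ∎

## 4. Recurrence and transience

The measure $P$ has density $\phi(S_0)/\pi(S_0)$ with respect to $P_\pi$. So it suffices to prove almost sure statements under $P_\pi$.

For integers $k\le n$ define
$$D_k^n=F_k\circ F_{k+1}\circ\dots\circ F_{n-1}(0),\qquad D_n^n=0.$$
The maps are nondecreasing, so $D_k^n$ increases with $n$ to a limit $D_k\le\infty$. Under $P_\pi$, the sequence $(D^n_{n-i},S_{n-i})_{i\ge0}$ is the backward chain started with $V_0=0$ and $\tilde S_0\sim\pi$.

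**Lemma 4.** *Almost surely, all $D_k$ are finite if $\delta>1$, and all are infinite if $\delta\le1$.*

**Proof.** The variable $D_k^{k+n}$ has the law of $V_n$.

If $\delta>1$, the backward chain is positive recurrent by Proposition 3. Hence $(V_n)$ is tight and $D_k<\infty$.

If $0<\delta\le1$, the chain is null recurrent by Proposition 3. The probability of being at $(j,r)$ at time $n$ then tends to $0$, and it is at most $\pi(r)$. Summing over $r$ by dominated convergence shows that $V_n\to\infty$ in probability. Hence $D_k=\infty$.

If $\delta\le0$, overwrite each of the first $M$ coins at each site by $+1$, independently with probability $\lambda$. This gives a model of the same kind with parameter $(1-\lambda)\delta+\lambda M$, which equals $\frac12$ for some $\lambda\in(0,1)$. Overwriting can only decrease the maps $F_k$, and hence the limits $D_k$. So $D_k=\infty$ in the original model too. ∎

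Let $X^+$ be the walk obtained by setting all coins at $0$ equal to $+1$. It hits every $n\ge1$. Otherwise there would be a largest site that it visits infinitely often, and it would step right from that site infinitely often, a contradiction.

Consider $X^+$ until it hits $n$, and let $1\le k<n$. Its right steps from $k$ outnumber its left steps from $k+1$ by exactly one, and its last step from $k$ is to the right. By downward induction on $k$, it makes exactly $D_k^n$ left steps from $k$. Hence $D_k$ is the total number of left steps of $X^+$ from $k$. In particular, $D_1$ is its number of returns to $0$.

**Proof of Theorem 1(a).** The $i$-th excursion of $X$ to the right of $0$, if it is started, equals the $i$-th excursion of $X^+$, because both use the same coins. By Lemma 4, every right excursion of $X$ therefore ends if $\delta\le1$. By symmetry, every left excursion ends if $\delta\ge-1$. This proves recurrence for $|\delta|\le1$.

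Let $\delta>1$. All $D_k$ are finite, so $X^+$ makes finitely many excursions, and the last one tends to $+\infty$. Every left excursion of $X$ ends, and infinitely many coins at $0$ equal $+1$. So $X$ eventually starts this last excursion, and $X_n\to+\infty$. The case $\delta<-1$ is symmetric. ∎

The argument also shows that, for $\delta>1$ and $k\ge1$, the walk $X$ itself makes exactly $D_k$ left steps from $k$.

**Proof of Theorem 1(b) for $|\delta|\le1$.** Let $T_n$ be the time at which $X$ hits $n$. For fixed $\ell$,
$$T_n\ge\sum_{k=1}^nD_k^n\ge\sum_{k=1}^{n-\ell}D_k^{k+\ell}.$$
By Birkhoff's theorem, $\liminf T_n/n\ge E_\pi[D_0^\ell\mid\mathcal I]$, where $\mathcal I$ is the shift-invariant $\sigma$-field. By Lemma 4, the right side increases to $\infty$ as $\ell\to\infty$. So $T_n/n\to\infty$, which gives $\limsup X_n/n\le0$. By symmetry, $X_n/n\to0$. ∎

## 5. Speed and limit laws

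By symmetry we may assume from now on that $\delta>1$.

### Regeneration

The $D_k$ are finite, so $D_k=F_k(D_{k+1})$. Also, $D_{k+1},D_{k+2},\dots$ depend only on the coins at sites greater than $k$. Thus, under $P_\pi$, the sequence $(D_k,S_k)_{k\in\mathbb Z}$ read from right to left is a stationary backward chain.

Read from left to right, it is the time reversal of that chain, which is again irreducible and positive recurrent. A loop from $o$ to $o$ has the same probability for the reversed chain as the reversed loop has for the backward chain, because the stationary weights cancel.

Let $\kappa_0<\kappa_1<\cdots$ be the sites $k\ge1$ with $(D_k,S_k)=o$. By the strong Markov property, the loops between these sites are i.i.d. and independent of $S_0$. They therefore have the same joint law under $P$ as under $P_\pi$.

Let $t_m=T_{\kappa_m}$. The walk never steps left from $\kappa_m$, so
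$$X_n\ge\kappa_m\iff n\ge t_m.\tag{9}$$
Consequently, the left steps made between times $t_{m-1}$ and $t_m$ are exactly the left steps from sites in $(\kappa_{m-1},\kappa_m]$. It follows that under $P$ the pairs
$$\sigma_m=\kappa_m-\kappa_{m-1},\qquad \tau_m=t_m-t_{m-1}=\sum_{\kappa_{m-1}<k\le\kappa_m}(1+2D_k),\qquad m\ge1,$$
are i.i.d., with the law of $(\sigma,\tau)$ under $P_o$. The initial terms $\kappa_0$ and $t_0$ are finite and do not affect any limit below.

What remains is the standard renewal argument, as in [9, 11, 14]. We give it in full.

### Proof of Theorem 1(b) for $\delta>1$

By Proposition 3, $\mu=E\sigma_1$ is finite, and $E\tau_1$ is finite exactly when $\delta>2$. For $n\ge t_0$, let $N=N_n$ be defined by $t_N\le n<t_{N+1}$. By (9), $\kappa_N\le X_n<\kappa_{N+1}$. The strong law gives
$$X_n/n\to v=\mu/E\tau_1,$$
which is positive exactly when $\delta>2$. ∎

### Proof of Theorem 1(c) for $\delta>4$

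Here $E\tau_1^2<\infty$, so almost surely
$$|(X_n-vn)-(\kappa_N-vt_N)|\le2\max_{i\le n+1}\tau_i=o(\sqrt n).$$
The i.i.d. variables $\sigma_i-v\tau_i$ have mean $0$ and finite variance. The variance is positive, because $\sigma_1$ and $\tau_1$ have different tail exponents.

The Anscombe–Rényi theorem [7, Theorem 1.3.1] states that the central limit theorem for such a sum remains valid with a random number $N_n$ of terms, provided $N_n/n$ converges in probability to a positive constant. Since $N_n/n\to1/E\tau_1$, case 5 follows. ∎

### Proof of Theorem 1(c) for $1<\delta\le4$

We use the classical stable limit theorem [6, XVII.5]. If $U_i\ge0$ are i.i.d. and $P(U_1>t)\sim Ct^{-\alpha}$ with $C>0$ and $0<\alpha\le2$, then for some $b>0$
$$\frac{U_1+\dots+U_m-m\ell_m}{a_m}\Rightarrow Z_{\alpha,b}.$$
The scale is $a_m=m^{1/\alpha}$ for $\alpha<2$ and $a_m=\sqrt{m\log m}$ for $\alpha=2$. The centering is $\ell_m=0$ for $\alpha<1$, $\ell_m=EU_1$ for $\alpha>1$, and $\ell_m=E[U_1\wedge m]+c$ for $\alpha=1$, with a suitable constant $c$.

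Put $m(x)=\lfloor x/\mu\rfloor$. Applying this theorem to the $\tau_i$ gives, for some $b>0$ and as $x\to\infty$,
$$\frac{t_{m(x)}-xL(x)}{\Lambda(x)}\Rightarrow Z:=Z_{\delta/2,b},\tag{10}$$
where
$$\Lambda(x)=\begin{cases}x^{2/\delta},&\delta<4,\\ \sqrt{x\log x},&\delta=4,\end{cases}\qquad L(x)=\begin{cases}0,&\delta<2,\\ \mu^{-1}\big(E[\tau_1\wedge(x/\mu)]+c\big),&\delta=2,\\ 1/v,&\delta>2.\end{cases}$$
The limit theorems for the $\sigma_i$ show that $\kappa_{m(x)}-x$ is $o_P(x)$ for $\delta<2$, $O_P(\sqrt{x\log x})$ for $\delta=2$, and $O_P(\sqrt x)$ for $\delta>2$.

In each case below we choose $\gamma_n$ and $\beta_n$, and set $x_n=\gamma_n+z\beta_n$. For $z$ in the stated range, we check that $x_n\to\infty$ and
$$\frac{\kappa_{m(x_n)}-x_n}{\beta_n}\to0\ \text{ in probability},\qquad \frac{n-x_nL(x_n)}{\Lambda(x_n)}\to\psi(z),\tag{11}$$
with $\psi$ continuous. These two facts imply
$$P(X_n\ge\gamma_n+z\beta_n)\to P(Z\le\psi(z)).\tag{12}$$
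Indeed, (9), (10) and the second part of (11) give $P(X_n\ge\kappa_{m(x_n)})\to P(Z\le\psi(z))$. By the first part, with probability tending to $1$, the point $\gamma_n+z\beta_n$ lies between the sites $\kappa_{m(x_n)}$ corresponding to $z-\varepsilon$ and to $z+\varepsilon$. Since $Z$ has no atoms, letting $\varepsilon\to0$ gives (12).

In all three cases the first part of (11) follows from the bounds on $\kappa_{m(x)}-x$. We compute $\psi$.

**Case $1<\delta<2$.** Take $\gamma_n=0$, $\beta_n=n^{\delta/2}$ and $z>0$. Then $\psi(z)=z^{-2/\delta}$. Since $Z>0$ almost surely, the limit in (12) is $P(Z^{-\delta/2}\ge z)$. This proves case 1.

**Case $2<\delta\le4$.** Take $\gamma_n=vn$, $\beta_n=\Lambda(n)$ and $z\in\mathbb R$. Then $\psi(z)=-v^{-1-2/\delta}z$, so
$$(X_n-vn)/\Lambda(n)\Rightarrow-v^{1+2/\delta}Z.$$
Multiplying $Z$ by a positive constant only changes $b$, and $Z_{2,b}$ is symmetric. This proves cases 3 and 4.

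**Case $\delta=2$.** Since $P(\tau_1>t)\sim C_2/t$, the continuous function $L$ satisfies $L(x)\sim a^{-1}\log x$ with $a=\mu/C_2$. For the same reason, $L(x')-L(x)\to0$ whenever $x'\sim x\to\infty$.

For large $n$, choose $\gamma_n$ with $\gamma_nL(\gamma_n)=n$. Then $\gamma_n\sim an/\log n$. Take $\beta_n=a^2n/\log^2n$ and $z\in\mathbb R$. We have $x_n\sim\gamma_n\sim\beta_nL(\gamma_n)$, so
$$\frac{n-x_nL(x_n)}{x_n}=L(\gamma_n)-L(x_n)-z\,\frac{\beta_nL(\gamma_n)}{x_n}\to-z.$$
The limit in (12) is $P(-Z\ge z)$. This proves case 2 and completes the proof of Theorem 1. ∎
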